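# A short proof of orbital stability of monostable waves for reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garénaux recently proved that spectrally stable fast monostable waves of parabolic systems are orbitally stable in the optimal weighted norm. That proof rests on pointwise bounds for the resolvent kernel and the Green kernel of the linearization. We give a short proof that uses neither. We subtract from the perturbation a cut-off solution of the constant-coefficient equation at $+\infty$. The remainder is exponentially localized, and on such functions the linearization has a spectral gap. One inequality then gives stability, convergence to a shifted wave and the rate of convergence, under fewer hypotheses.

## 1. Introduction

Consider the system
$$u_t=d\,u_{xx}+f(u)_x+g(u),\qquad x\in\mathbb R,\tag{1}$$
and a wave $U(x-ct)$ by which a stable state invades an unstable one at more than the minimal speed.

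**Known results.** Sattinger [Sa] proved exponential stability under perturbations that decay exponentially faster than the tail of $U$. This excludes translations of $U$. For perturbations as large as the tail there is no spectral gap, and one expects convergence to a translate. For scalar equations this is classical [Uc]; see [ST] for delayed equations and [GR] for scalar balance laws.

For systems the best result, and to my knowledge the only proof, is due to Garénaux [G, Theorem 1.3]. Following [ZH], that proof constructs holomorphic bases and dual bases of solutions of the eigenvalue problem. It assembles the resolvent kernel, splits it into four parts, and bounds the corresponding Green kernels and their derivatives by contour deformation. A calculus of "sub-exponential" weights closes the nonlinear argument.

**What is new.** We replace these steps by one Fourier estimate for a constant-coefficient operator and one application of Duhamel's formula. The result is a single estimate for the difference of two solutions (Theorem 1). It implies the three parts of Garénaux's theorem (Theorem 2), with some gains:

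- The hypotheses of [G] on spatial Jordan blocks and generic localization are not used.
- The weight measuring localization need not be sub-exponential, and no constant depends on it.
- The rate holds with every speed $\sigma$ below the marginal group speed.

The statement printed in [G] needs two corrections, which we make and justify in Section 2.

**Credit for the ideas.** Splitting a perturbation into constant-coefficient far-field parts and a near-field part is used by Beck and Wayne [BW] for scalar viscous shocks. Avery and Scheel [AS] use a similar splitting for the resolvent of critical fronts. Trading arbitrarily weak localization for time decay comes from [GR, G]. The observation that the nonlinearity is localized, and so benefits from Sattinger's gap, is in [G]. No lemma of these papers is used below.

## 2. Setting and results

Let $u$ take values in $\mathbb K^n$, where $\mathbb K=\mathbb R$ or $\mathbb C$. The matrix $d\in\mathbb K^{n\times n}$ is diagonal with $\operatorname{Re}d_j>0$, and $f,g\in C^3(\mathbb K^n,\mathbb K^n)$. As in [G], the Jacobians $Df,Dg$ along the wave are matrices over $\mathbb K$. Spectra refer to complexifications. A matrix is *stable* if all its eigenvalues have negative real part.

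Let $X^k=BUC^k(\mathbb R,\mathbb K^n)$, and write $\|\cdot\|_k$ for the $W^{k,\infty}$ norm. The positive constants $C$ and $a$ may change from line to line.

In the frame moving with speed $c$, equation (1) reads
$$u_t=d\,u_{xx}+F(u,u_x),\qquad F(u,p)=cp+Df(u)p+g(u),\tag{2}$$
with $F\in C^2$. Let $U$ be a stationary solution of (2) with distinct limits $U_\pm$ at $\pm\infty$, where $g(U_\pm)=0$. Let $\mathcal A$ be the linearization of (2) at $U$, and put
$$A_\pm(\nu)=d\nu^2+(c+Df(U_\pm))\nu+Dg(U_\pm).$$

Fix $\mu=\kappa-i\xi_0$ with $\kappa>0$ and $\xi_0\in\mathbb R$. Fix a $C^2$ weight $\Omega$ with $0<|\Omega|\le1$, equal to $1$ for $x\le-1$ and to $e^{-\mu x}$ for $x\ge1$. Set
$$L=\Omega^{-1}\mathcal A\,\Omega,\qquad L_-=A_-(\partial_x),\qquad L_+=A_+(\partial_x-\mu),\qquad P(\xi)=A_+(i\xi-\mu).$$
Thus $P$ is the symbol of $L_+$. We make three assumptions.

**(H1)** $U'(x)=O(e^{-\kappa x})$ as $x\to+\infty$.

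**(H2)** $A_-(i\xi)$ is stable for all real $\xi$, and $P(\xi)$ is stable for all real $\xi\ne0$. The matrix $P(0)$ has a simple eigenvalue $0$, with spectral projection $\Pi$, and its other eigenvalues have negative real part. The eigenvalue of $P(\xi)$ near $0$ is
$$\lambda_1(\xi)=i\alpha\xi-\beta\xi^2+O(\xi^3),\qquad \alpha>0,\quad\operatorname{Re}\beta>0 .$$

**(H3)** The Evans function of $L$ has no zero in $\operatorname{Re}\lambda\ge0$.

We recall the definition of the Evans function. Select the $n$ characteristic roots of $L_+-\lambda$ that have negative real part for large $\lambda>0$, and the $n$ roots of $L_--\lambda$ that have positive real part there. Follow these two groups continuously in $\lambda$. The Evans function is the Wronskian of $n$ independent solutions of $L\phi=\lambda\phi$ with the first group of rates at $+\infty$, and $n$ independent solutions with the second group of rates at $-\infty$.

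These hypotheses are contained in Assumptions 1–3 of [G]. Hypothesis (H1) is the "optimal weight" condition. Hypothesis (H2) spells out the "single marginal point" and "spectral gap" conditions, with the frequency shifted by $\xi_0$.

If $\mathbb K=\mathbb R$, then $P(-2\xi_0)=\overline{P(0)}$ is singular, so $\xi_0=0$ and $\Pi$ is real. In that case we replace $\Omega$ by $|\Omega|$, which gives equivalent norms.

Substituting $u=U+\Omega v$ in (2) gives
$$v_t=Lv+N(v),\tag{3}$$
where $\Omega N(v)$ is the first-order Taylor remainder of $F$ at $(U,U')$ with increment $(\Omega v,(\Omega v)_x)$.

**Theorem 1.** *Assume (H1)–(H3). There is $\delta>0$ such that any $v_0,\tilde v_0\in X^1$ of norm at most $\delta$ generate global mild solutions $v,\tilde v\in C([0,\infty),X^1)$ of (3). For each $\sigma\in(0,\alpha)$ there is $C_\sigma$, independent of the data, such that for all $t\ge0$*
$$\|v(t)-\tilde v(t)\|_1\le C_\sigma\Big(\sup_{x\ge\sigma t}|\Pi(v_0-\tilde v_0)(x)|+\frac{\|v_0-\tilde v_0\|_1}{\sqrt{1+t}}\Big).\tag{4}$$

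Lemma 5 below shows that $q=\lim_{x\to+\infty}(U-U_+)/\Omega$ exists and spans the range of $\Pi$.

**Theorem 2.** *Assume (H1)–(H3). There are $C,\delta_0>0$ with the following properties. Let $u_0\in X^3$, put $v_0=(u_0-U)/\Omega$, and suppose $E_0:=\|v_0\|_{W^{2,\infty}}\le\delta_0$.*

*(i) Equation (1) has a unique solution $u\in C([0,\infty),X^3)\cap C^1((0,\infty),X^1)$ with $u(0)=u_0$, and*
$$\Big\|\frac{u(t,\cdot+ct)-U}{\Omega}\Big\|_1\le CE_0\qquad(t\ge0).$$

*Suppose also that $\Pi v_0$ has a limit at $+\infty$. Write it as $bq$ with $b\in\mathbb K$, and put $x_\infty=\mu^{-1}\log(1+b)$. Then $|x_\infty|\le CE_0$.*

*(ii) If $x_\infty$ is real, which is always the case when $\mathbb K=\mathbb R$, then*
$$v^*(t):=\frac{u(t,\cdot+ct+x_\infty)-U}{\Omega}\quad\text{satisfies}\quad\|v^*(t)\|_1\to0\quad\text{as }t\to\infty .$$

*(iii) In that case, let $\rho:\mathbb R\to[1,\infty)$ be nondecreasing, with $\rho(x)\le\sqrt{1+x}$ for $x\ge0$. For every $\sigma\in(0,\alpha)$ and $t\ge0$,*
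$$\|v^*(t)\|_1\le C_\sigma\,\frac{\|\rho\,\Pi v^*(0)\|_{L^\infty}+\|v^*(0)\|_1}{\rho(\sigma t)},$$
*with $C_\sigma$ independent of $\rho$ and $u_0$.*

*(iv) If $x_\infty$ is not real, then $u(t,\cdot+ct)$ converges to no real translate of $U$. However, (2) has a stationary solution $U_b$ with $\|(U_b-U)/\Omega\|_1\le C|b|$ such that the conclusions of (ii) and (iii) hold for $v^*(t)=(u(t,\cdot+ct)-U_b)/\Omega$. If $f$ and $g$ are holomorphic, then $U_b$ is the complex translate $U(\cdot-x_\infty)$.*

Parts (i)–(iii) are [G, Theorem 1.3], with the following two corrections.

*Complex data.* The printed statement allows complex data but asserts a real shift. Part (iv) shows exactly when this fails and what replaces it. For an explicit example take
$$u_t=u_{xx}+u-u^2,\qquad U=(1+e^{x/\sqrt6})^{-2},\qquad c=5/\sqrt6,\qquad\mu=2/\sqrt6 .$$
Here $P(\xi)=i\xi/\sqrt6-\xi^2$. Hypothesis (H3) holds because $e^{cx/2}\mathcal Ae^{-cx/2}=\partial_x^2-\frac1{24}-2U$ is negative on $L^2$. For small real $s\ne0$, the solution $U(x-ct+is)$ has $E_0=O(|s|)$, and its $v_0$ has a limit at $+\infty$. It approaches no real translate of $U$.

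*The bound in (iii).* The printed bound is $CE_{0,\rho}/\rho(Ct)$, where $E_{0,\rho}=\|\rho\Pi v^*(0)\|_{W^{1,\infty}}$. The estimate used to prove it, [G, Lemma 5.5], has numerator $E_{0,\rho}+\|v^*(0)\|_1$ and denominator $\rho(\sigma t)$ for some $\sigma>0$. Our (iii) implies that bound. The extra term cannot be dropped when $n\ge2$: a nonzero $v_0\in C_c^\infty((1,\infty),\ker\Pi)$ has $x_\infty=0$ and $E_{0,\rho}=0$ for every $\rho$.

## 3. Preliminaries

We use three textbook facts.

**(S1) Parabolic equations** [He, Chapters 1 and 3], [Lu, Chapters 2, 3 and 7]. Let $T=d\partial_x^2+a_1(x)\partial_x+a_0(x)$ have bounded, uniformly continuous coefficients and domain $X^2$. It generates an analytic semigroup on $X^0$, strongly continuous on $X^0$ and $X^1$. If its spectrum lies in $\operatorname{Re}\lambda<0$, then for some $\eta>0$
$$\|e^{tT}v\|_1\le Ce^{-2\eta t}\min\big(\|v\|_1,\ t^{-1/2}\|v\|_0\big).$$
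If $N:X^1\to X^0$ is Lipschitz on bounded sets, then $v_t=Tv+N(v)$ has a unique local mild solution for each datum in $X^1$. It can be continued as long as $\|v\|_1$ stays bounded.

**(S2) Exponential dichotomies** [Co]. Let $M(x)$ be a continuous $2n\times2n$ matrix whose limits at $\pm\infty$ each have $n$ eigenvalues on either side of the imaginary axis. The solutions of $Z'=MZ$ that are bounded on $\mathbb R_\pm$ form an $n$-dimensional space $S_\pm$. If $S_+\cap S_-=\{0\}$, then $Z'=MZ+H$ has exactly one bounded solution for each bounded continuous $H$.

**(S3) Interpolation.** If $|y''|\le C(|y|+|y'|)$ on a unit interval $I$, then $\sup_I(|y'|+|y''|)\le C'\sup_I|y|$, with $C'$ depending only on $C$.

Applying (S3) to $U-U_\pm$ gives $U'\to0$ at both ends. So the coefficients of $L$ are continuous and tend to those of $L_\pm$ at $\pm\infty$. By (H1), the coefficients of the first-order operator $L-L_+$ are $O(e^{-\kappa x})$ on $x\ge0$.

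For $0<\varepsilon<\kappa$, define the localized spaces
$$Y^k=\omega X^k\subset X^k,\qquad \omega=|\Omega|^{\varepsilon/\kappa},\qquad\|w\|_{Y^k}=\|w/\omega\|_k\qquad(k\le2).$$
Thus $\omega=1$ for $x\le-1$ and $\omega=e^{-\varepsilon x}$ for $x\ge1$.

*The nonlinearity is localized.* The increment $(\Omega v,(\Omega v)_x)$ is pointwise at most $C|\Omega|\|v\|_1$. Since $F\in C^2$, Taylor's formula gives
$$|\Omega|\,|N(v)-N(\tilde v)|\le C|\Omega|^2(\|v\|_1+\|\tilde v\|_1)\|v-\tilde v\|_1$$
on bounded subsets of $X^1$. The ratio $|\Omega|/\omega$ is bounded and tends to $0$ at $+\infty$. Hence $N$ maps $X^1$ to $Y^0$, and on bounded sets
$$\|N(v)-N(\tilde v)\|_{Y^0}\le C(\|v\|_1+\|\tilde v\|_1)\|v-\tilde v\|_1 .\tag{5}$$

*The cut-off error is localized.* Fix a smooth real $\chi$ with $\chi=0$ on $x\le0$ and $\chi=1$ on $x\ge1$. The operator
$$B=L\chi-\chi L_+=[L,\chi]+\chi(L-L_+)$$
has order one. Its coefficients vanish on $x\le0$ and are $O(e^{-\kappa x})$. Therefore
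$$\|Bz\|_{Y^0}\le C\|z\|_{W^{1,\infty}(0,\infty)} .\tag{6}$$

Finally, since $\operatorname{Re}d>0$, there is $R$ such that
$$\operatorname{Re}\langle P(\xi)h,h\rangle\le-a|\xi|^2|h|^2\qquad\text{for }h\in\mathbb C^n,\ |\operatorname{Re}\xi|\ge R,\ |\operatorname{Im}\xi|\le1 .\tag{7}$$

## 4. Two linear estimates

The first is the classical spectral gap in a slightly stronger weight.

**Lemma 3.** *For every sufficiently small $\varepsilon>0$, the operator $L:Y^2\to Y^0$ is invertible, and for some $\eta>0$*
$$\|e^{tL}w\|_{Y^1}\le Ce^{-2\eta t}\min\big(\|w\|_{Y^1},\ t^{-1/2}\|w\|_{Y^0}\big).$$

*Proof.* By (S1), it suffices to show that $T=\omega^{-1}L\omega$ has no spectrum in $\operatorname{Re}\lambda\ge0$. Its limiting symbols are $A_-(i\xi)$ and $P(\xi+i\varepsilon)$.

For small $\varepsilon>0$, the matrix $P(\xi+i\varepsilon)$ is stable for all real $\xi$. Indeed, near $\xi=0$ only the eigenvalue $\lambda_1$ is in question. Since $i\lambda_1'(0)=-\alpha$, we have $\operatorname{Re}(i\lambda_1')<0$ on a disc about $0$. So
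$$\operatorname{Re}\lambda_1(\xi+i\varepsilon)<\operatorname{Re}\lambda_1(\xi)\le0$$
for $|\xi|\le r$ and $0<\varepsilon\le r$, if $r$ is small. For $r\le|\xi|\le R$ use (H2) and compactness, and for $|\xi|\ge R$ use (7).

Let $\operatorname{Re}\lambda\ge0$. By the above, $L_+-\lambda$ has no characteristic root on the line $\operatorname{Re}\nu=-\varepsilon$. By (H2), $L_--\lambda$ has none on the line $\operatorname{Re}\nu=0$. As $\lambda\to+\infty$, the roots are asymptotic to $\pm\sqrt{\lambda/d_j}$. By continuity, $n$ roots lie on each side of the respective line throughout $\operatorname{Re}\lambda\ge0$. The roots selected for the Evans function are those to the left of the line at $+\infty$, and those to the right of the line at $-\infty$.

Thus (S2) applies to $(T-\lambda)y=0$, written as a first-order system. The two families of solutions in the Evans function, divided by $\omega$, give bases of $S_+$ and $S_-$. So (H3) says that $S_+\cap S_-=\{0\}$. By (S2), for each $h\in X^0$ the equation $(T-\lambda)y=h$ has exactly one solution with $y$ and $y'$ bounded. The equation then shows that $y\in X^2$. ∎

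The second estimate says that $L_+$ carries the marginal component to the left at speed $\alpha$.

**Lemma 4.** *For $\sigma\in(0,\alpha)$, $v\in X^1$ and $t\ge0$,*
$$\|e^{tL_+}v\|_{W^{1,\infty}(0,\infty)}\le C_\sigma\Big(\sup_{x\ge\sigma t}|\Pi v(x)|+\frac{\|v\|_1}{\sqrt{1+t}}\Big).$$

*Proof.* By (S1) we may assume $t\ge1$. Put $Q(\xi)=P(\xi)-i\alpha\xi$. Then $e^{tL_+}$ is the Fourier multiplier $e^{tQ(\xi)}$ composed with the translation $v\mapsto v(\cdot+\alpha t)$. We claim that $m(\xi)=e^{tQ(\xi)}-e^{-\beta t\xi^2}\Pi$ satisfies
$$\sqrt t\,|m(\xi)|+|m'(\xi)|\le Ce^{-at\xi^2}\qquad(\xi\in\mathbb R,\ t\ge1).\tag{8}$$

*Small frequencies.* For complex $\xi$ near $0$, let $\Pi(\xi)$ be the spectral projection of the simple eigenvalue $\lambda_1(\xi)$. Then
$$e^{tQ(\xi)}=e^{-\beta t\xi^2+t\psi(\xi)}\Pi(\xi)+e^{tQ(\xi)}(1-\Pi(\xi)),\qquad\psi(\xi)=O(\xi^3),$$
and all terms are holomorphic in $\xi$. By (H2), the last term is $O(e^{-at})$. By Cauchy's estimate, so is its $\xi$-derivative on a smaller disc.

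Choose $r>0$ so that these bounds hold on $[-r,r]$ and $|\psi|\le\frac12(\operatorname{Re}\beta)\xi^2$ there. On this interval
$$|e^{t\psi}\Pi(\xi)-\Pi|\le C(|\xi|+t|\xi|^3)e^{t|\psi|},\qquad|\partial_\xi(e^{t\psi}\Pi(\xi))|\le C(1+t\xi^2)e^{t|\psi|}.$$
So the left side of (8) is at most
$$C(1+t\xi^2)^2e^{-(\operatorname{Re}\beta)t\xi^2/2}+C\sqrt t\,e^{-at}.$$
This gives (8) for $|\xi|\le r$, after decreasing $a$.

*Other frequencies.* For $|\xi|\ge r$ and all $s\ge0$ we have $|e^{sQ(\xi)}|\le Ce^{-as\xi^2}$. This follows from (7) when $|\xi|\ge R$, and from (H2) and compactness otherwise. Hence
$$|\partial_\xi e^{tQ}|=\Big|\int_0^te^{(t-s)Q}Q'e^{sQ}\,ds\Big|\le Ct|\xi|e^{-at\xi^2}.$$
The Gaussian term of $m$ obeys the same bounds. Here $t+|\xi|\le Ct\xi^2$, so powers of $t$ and $|\xi|$ are absorbed by decreasing $a$. This proves (8).

*The kernel bound.* Let $\check m$ be the inverse Fourier transform of $m$. We use the Carlson–Beurling argument (see [BTW]). By Cauchy–Schwarz, Plancherel and (8),
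$$\|\check m\|_{L^1}^2\le\int\frac{dy}{t+y^2}\int(t+y^2)|\check m(y)|^2\,dy\le\frac C{\sqrt t}\int\big(t|m|^2+|m'|^2\big)\,d\xi\le\frac Ct .$$
The symbol $i\xi e^{tQ}=i\xi m+i\xi e^{-\beta t\xi^2}\Pi$ also satisfies (8), with a smaller $a$, so its kernel obeys the same bound. For $z=e^{tL_+}v$ we obtain
$$|z_x(x)|+\Big|z(x)-\int\gamma_t(y)\,\Pi v(x+\alpha t-y)\,dy\Big|\le\frac{C\|v\|_0}{\sqrt t},\qquad\gamma_t(y)=\frac{e^{-y^2/(4\beta t)}}{\sqrt{4\pi\beta t}} .$$

Let $x\ge0$. Since $\int|\gamma_t|\le C$, the part $y\le(\alpha-\sigma)t$ of the integral is at most $C\sup_{[\sigma t,\infty)}|\Pi v|$. Since $\int|y||\gamma_t(y)|\,dy\le C\sqrt t$, the remaining part is at most $C\|v\|_0/((\alpha-\sigma)\sqrt t)$. ∎

## 5. Proof of Theorem 1

Fix $\varepsilon$ and $\eta$ as in Lemma 3. Let $v,\tilde v$ be mild solutions of (3) on $[0,t_1]$ whose $X^1$ norms stay at most $r_0\le1$. Put
$$y=v-\tilde v,\qquad z(t)=e^{tL_+}y(0),\qquad\zeta(t)=\|z(t)\|_{W^{1,\infty}(0,\infty)} .$$
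Since $(\chi z)_t=L(\chi z)-Bz$, Duhamel's formula for $y-\chi z$ reads
$$y(t)=\chi z(t)+e^{tL}(1-\chi)y(0)+\int_0^te^{(t-s)L}\big[Bz+N(v)-N(\tilde v)\big](s)\,ds .$$
Here $e^{tL}$ acts only on localized functions. Indeed $\|(1-\chi)y(0)\|_{Y^1}\le C\|y(0)\|_1$, and (5) and (6) bound the bracket in $Y^0$. So Lemma 3 gives
$$\|y(t)\|_1\le C\zeta(t)+Ce^{-2\eta t}\|y(0)\|_1+C\int_0^t\frac{e^{-2\eta(t-s)}}{\sqrt{t-s}}\big(\zeta(s)+r_0\|y(s)\|_1\big)\,ds .$$

Multiply by $e^{\eta t}$ and take suprema. Since $s^{-1/2}e^{-\eta s}$ is integrable on $(0,\infty)$,
$$\sup_{s\le t}e^{\eta s}\|y(s)\|_1\le C_1\Big(\|y(0)\|_1+\sup_{s\le t}e^{\eta s}\zeta(s)+r_0\sup_{s\le t}e^{\eta s}\|y(s)\|_1\Big),$$
where $C_1\ge1$ does not depend on $t_1$ or $r_0$. Choose $r_0=1/(2C_1)$ and absorb the last term. This gives
$$\|y(t)\|_1\le2C_1\Big(e^{-\eta t}\|y(0)\|_1+\sup_{0\le s\le t}e^{-\eta(t-s)}\zeta(s)\Big).\tag{9}$$

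*Global existence.* Lemma 4 gives $\zeta\le C\|y(0)\|_1$. With $\tilde v=0$, inequality (9) therefore yields $\|v(t)\|_1\le C_2\|v_0\|_1$ as long as $\|v\|_1\le r_0$. Take $\delta=r_0/(2C_2)$. By continuity, a solution with $\|v_0\|_1\le\delta$ never reaches norm $r_0$. It is global by (S1). Thus (9) holds for all $t$ and any two such solutions.

*Decay.* Fix $\sigma'\in(\sigma,\alpha)$ and put $\theta=\sigma/\sigma'$. The times $s\le\theta t$ contribute at most $Ce^{-\eta(1-\theta)t}\|y(0)\|_1$ to (9). For $s\ge\theta t$, Lemma 4 with speed $\sigma'$ gives
$$\zeta(s)\le C_{\sigma'}\Big(\sup_{x\ge\sigma t}|\Pi y(0,x)|+\frac{\|y(0)\|_1}{\sqrt{1+\theta t}}\Big).$$
Inserting these two bounds in (9) proves (4). ∎

## 6. Proof of Theorem 2

We first identify the tail of the wave.

**Lemma 5.** *The function $\phi=U'/\Omega$ lies in $X^2$. The limit $q=\lim_{x\to+\infty}(U-U_+)/\Omega$ exists and spans the range of $\Pi$.*

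*Proof.* Differentiating the profile equation gives $L\phi=0$. The function $\phi$ is nonzero, and it is bounded by (H1). By (S3) and the equation, $\phi\in X^2$.

On $x\ge0$, the bounded vector $\Phi=(\phi,\phi')$ solves $\Phi'=M\Phi+O(e^{-\kappa x})$, where $M$ is the companion matrix of $L_+$. Now $\det(i\xi-M)=\det P(\xi)/\det d$. By (H2), its only real zero is $\xi=0$. This zero is simple because $\alpha\ne0$. So $0$ is a simple eigenvalue of $M$, and the only one on the imaginary axis.

By variation of constants, the stable and unstable components of the bounded function $\Phi$ decay exponentially. Its component in $\ker M$ has derivative $O(e^{-\kappa x})$. Hence $\Phi=(p,0)+O(e^{-ax})$ for some $p$ with $P(0)p=0$.

If $p=0$, then $\phi\in Y^2$ for small $\varepsilon$, which contradicts Lemma 3. So $p\ne0$. Integrating $U'=e^{-\mu x}(p+o(1))$ from $x$ to $\infty$ gives the limit $q=-p/\mu$. ∎

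**Part (i).** We have $v_0\in W^{2,\infty}\subset X^1$. For small $\delta_0$, Theorem 1 with $\tilde v=0$ gives a global solution $v$ with $\|v(t)\|_1\le CE_0$. In the moving frame, $u=U+\Omega v$ is then a global mild solution of (2), bounded in $X^1$. Every solution in the stated class is a mild solution, so uniqueness follows from (S1).

The stated regularity follows in the usual way. The operator $d\partial_x^2$ is sectorial on $X^1$ with dense domain $X^3$. The map $u\mapsto F(u,u_x)$ is Lipschitz on bounded sets from $X^2$ to $X^1$. So $u_0\in X^3$ gives a solution in $C([0,t_*),X^3)\cap C^1([0,t_*),X^1)$, which continues as long as $\|u\|_2$ stays bounded [Lu, §7.1]. It coincides with the mild solution above.

Since $\|u\|_1$ is bounded, $\|F(u,u_x)\|_1\le C(1+\|u\|_2)$. Therefore
$$\|u(t)\|_2\le C\|u_0\|_2+C\int_0^t\big(1+(t-s)^{-1/2}\big)\big(1+\|u(s)\|_2\big)\,ds .$$
The singular Gronwall inequality [He, Lemma 7.1.1] gives $t_*=\infty$. Returning to the fixed frame preserves this regularity.

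If $\Pi v_0\to bq$, then $|b|\le CE_0$. For small $\delta_0$, the principal value of $\log(1+b)$ is thus defined, and $|x_\infty|\le CE_0\le1$. If $\mathbb K=\mathbb R$, then $b$ and $\mu$ are real, and so is $x_\infty$.

**Parts (ii) and (iii).** Let $x_\infty$ be real. Then
$$v^*(0)=\frac{\Omega(\cdot+x_\infty)}{\Omega}\,v_0(\cdot+x_\infty)+\int_0^{x_\infty}\frac{\Omega(\cdot+s)}{\Omega}\,\phi(\cdot+s)\,ds .$$
The ratios $\Omega(\cdot+s)/\Omega$ are bounded in $BUC^1$ for $|s|\le1$. So $\|v^*(0)\|_1\le CE_0\le\delta$ when $\delta_0$ is small.

Since $\Pi(u_0-U_+)/\Omega\to(1+b)q$, the choice of $x_\infty$ gives
$$\lim_{x\to+\infty}\Pi v^*(0,x)=e^{-\mu x_\infty}(1+b)q-q=0 .$$
By translation invariance and uniqueness for (2), $v^*$ is the solution of (3) with datum $v^*(0)$. Theorem 1 with $\tilde v=0$ gives
$$\|v^*(t)\|_1\le C_\sigma\Big(\sup_{x\ge\sigma t}|\Pi v^*(0,x)|+\frac{\|v^*(0)\|_1}{\sqrt{1+t}}\Big).\tag{10}$$
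The right side tends to $0$, which proves (ii). Moreover, the supremum is at most $\|\rho\Pi v^*(0)\|_{L^\infty}/\rho(\sigma t)$, and $\rho(\sigma t)\le\sqrt{1+\alpha}\,\sqrt{1+t}$. This proves (iii).

**Part (iv).** Since $L_+q=P(0)q=0$, we have $L(\chi q)=Bq$. So $V_b=b\chi q+w$ is a stationary solution of (3) if
$$w=-L^{-1}\big(bBq+N(b\chi q+w)\big),$$
where $L^{-1}:Y^0\to Y^2$ is given by Lemma 3. By (5) and (6), the right side is a contraction of the ball $\|w\|_{Y^1}\le C|b|$, for a suitable $C$ and all small $b$. Its fixed point gives $\|V_b\|_1\le C|b|$ and $V_b(+\infty)=bq$.

Put $U_b=U+\Omega V_b$. Theorem 1 with $\tilde v=V_b$ gives (10) for $v^*=v-V_b$, and again $\Pi v^*(0,x)\to0$. The conclusions of (ii) and (iii) follow as before.

Suppose that $u(t,\cdot+ct)$ also converges to $U(\cdot-\tau)$ with $\tau$ real. Then $U_b=U(\cdot-\tau)$, and comparing tails gives $1+b=e^{\mu\tau}$. Taking moduli shows that $\tau=O(|b|)$. Hence $\mu\tau=\log(1+b)$, so $x_\infty=\tau$ is real.

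Finally, let $f$ and $g$ be holomorphic. Then $V_b$ is holomorphic in $b$, as a uniform limit of holomorphic Picard iterates. For small real $\tau$, the stationary solutions $(U(\cdot-\tau)-U)/\Omega$ and $V_{e^{\mu\tau}-1}$ of (3) are small in $X^1$ and have the same limit at $+\infty$. They coincide, by letting $t\to\infty$ in (4). Thus $\tau\mapsto U_{e^{\mu\tau}-1}(x)$ is the analytic continuation of $\tau\mapsto U(x-\tau)$. Setting $\tau=x_\infty$ gives $U_b=U(\cdot-x_\infty)$. ∎
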